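\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mb}{\bar m}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Pieri algebras in all ranks]{Pieri algebras for the orthogonal and symplectic groups in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that, in a stable range, the iterated Pieri algebras of the orthogonal and symplectic groups have standard monomial bases and degenerate to Hibi algebras. We remove the stable range. In every rank we give explicit generators, a standard monomial basis, straightening relations and a degeneration to an explicit normal semigroup algebra. For the symplectic groups this semigroup algebra is always a Hibi algebra. For the orthogonal groups we determine exactly when a graded degeneration to some Hibi algebra exists.
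\end{abstract}

\maketitle

\section{Introduction}

Hodge's basis for the coordinate ring of a flag variety of $\GL_n$ consists of products of minors taken along the chains of a poset. Gonciulea and Lakshmibai \cite{GL} used the straightening relations among these minors to degenerate the ring to a \emph{Hibi algebra} \cite{Hi}, the semigroup algebra of the order preserving functions from a finite poset to $\Z_{\ge0}$. The same two features, a standard monomial basis and a Hibi degeneration, have since been found in many algebras of representation theory; see \cite{Ho2} and the survey \cite{KP}.

\medskip
Let $G$ be $\SO_n$ or $\Sp_n$, where $n$ is the dimension of the natural module, and let $V_D$ be the irreducible module of highest weight $D$. The \emph{Pieri algebra} $\A=\A(G,k,\ell)$ is the algebra spanned by the highest weight vectors in all the tensor products
\begin{equation}\label{tp}
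V_D\otimes V_{(p_1)}\otimes\cdots\otimes V_{(p_\ell)}
\end{equation}
in which $D$ has at most $k$ nonzero entries. Kim and Lee \cite{KL} established both features for $\A$ in the \emph{stable range}, which is $2(k+\ell)<n$ in the orthogonal case and $2(k+\ell)\le n$ in the symplectic case. In that range, separation of variables turns the problem into one about general linear groups. Howe, Kim and Lee \cite{HKL} later treated the three classical families together, again under stable range conditions. For a fixed group, such conditions leave only finitely many pairs $(k,\ell)$.

\medskip
Some results are known without them. The Pieri rule for one factor is due to Sundaram and Okada; see \cite{Su,Ok}. Manon \cite{Ma1} used dual canonical bases to construct toric degenerations of the tensor product algebras of any connected reductive group, so the mere existence of a toric degeneration of $\A$ is known. That construction does not supply explicit generators or a standard monomial theory, and it does not decide whether the limit can be a Hibi algebra. We settle these questions for all $n$, $k$ and $\ell$.

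\medskip
We attach to $(G,k,\ell)$ a set of integer patterns on a zigzag poset. The patterns with entries in $\{0,\pm1\}$ form a finite poset $\cG$ with least element $0$. Each $g\in\cG$ prescribes a sequence of exterior products and contractions, and so an element $\eta_g\in\A$, with $\eta_0=1$. A piecewise linear map identifies the set of all patterns with a lattice cone $\Omega$, whose inequalities are listed in Section \ref{cone}.

\bigskip\noindent{\bf MAIN THEOREM.} {\em Let $G=\SO_n$ with $n\ge3$, or $G=\Sp_n$ with $n\ge 2$ even. Let $0\le k\le n/2$ and $\ell\ge1$.
\begin{enumerate}
\item[(a)] The products $\eta_{g_1}\cdots\eta_{g_r}$ with $r\ge0$ and $g_1\ge\cdots\ge g_r>0$ form a basis of $\A$.
\item[(b)] If $g,g'\in\cG$ are incomparable, then $\eta_g\eta_{g'}$ is a linear combination of products $\eta_h\eta_{h'}$ with $h\le h'$, $h<g$ and $h<g'$. These are defining relations for $\A$.
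\item[(c)] There is a graded flat family with general fibre $\A$ and special fibre $\C[\Omega]$. If $G=\Sp_n$, or if $2(k+\ell)\le n$, then $\C[\Omega]$ is a Hibi algebra.
\item[(d)] If $G=\SO_n$ and $2(k+\ell)>n$, then no graded flat family with general fibre $\A$ has a Hibi algebra as its special fibre.
\end{enumerate}}

\bigskip
Thus the theorem of Kim and Lee holds for the symplectic groups with no restriction. For the orthogonal groups its first part always holds, and its second part holds exactly when $2(k+\ell)\le n$. In (d) both the poset and the positive grading of the family are arbitrary; the obstruction lies in the singularities of $\Spec\A$.

\medskip
For $2k<n$, the orthogonal algebra $\A$ is the one given by the construction in \cite{KL}. For $2k\ge n$ that construction, which is based on $\Or_n$ rather than $\SO_n$, produces an algebra with zero divisors. We obtain a basis for it as well, and show that (d) remains true (Theorem \ref{long}).

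\medskip
The plan of indexing generators by increasing subsets and comparing their leading monomials with a dimension count is taken from \cite{KL,Ho2}. In place of separation of variables we insert a torus element between consecutive tensor factors. This is a concrete form of the filtration by intermediate highest weights in \cite{Ma1}, which Manon combined with the Pieri rule for $\mathrm{SL}_n$ in \cite{Ma2}. The proof of (d) builds on Wagner's local description of Hibi varieties \cite{Wa}.

\medskip
Section 2 collects the facts we quote, and Section 3 defines $\A$. Section 4 contains the basis, the relations and the degeneration. Section 5 decides when a Hibi degeneration exists, and Section 6 treats $\Or_n$ with $2k\ge n$. The appendix works out the smallest orthogonal example.

\section{Preliminaries}

\subsection{Representations of $\SO_n$ and $\Sp_n$}
Put $m=\lfloor n/2\rfloor$. We speak of type B if $G=\SO_{2m+1}$, type C if $G=\Sp_{2m}$ and type D if $G=\SO_{2m}$; in type D we have $m\ge2$. Set
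\[
m'=m\quad\text{in types B and C},\qquad m'=m-1\quad\text{in type D}.
\]
The module $V=\C^n$ has the ordered basis $e_1,\dots,e_m,e_0,e_{-m},\dots,e_{-1}$, where $e_0$ is present only in type B. The invariant form satisfies $\langle e_{-i},e_i\rangle=1$ for $i\ge0$, and $\langle e_i,e_j\rangle=0$ for $i+j\ne0$. Let $T$ and $U$ be the diagonal and the upper unitriangular subgroups of $G$. We write weights as elements of $\Z^m$. The dominant ones satisfy $\lambda_1\ge\cdots\ge\lambda_m\ge0$ in types B and C, and $\lambda_1\ge\cdots\ge\lambda_{m-1}\ge|\lambda_m|$ in type D.

\medskip
A \emph{height} is one of the numbers $0,1,\dots,m$ or, in type D, an additional symbol $\mb$. Put $\|a\|=a$ for $0\le a\le m$, and $\|\mb\|=m$. Define
\[
v_a=e_1\wedge\cdots\wedge e_a,\qquad v_{\mb}=e_1\wedge\cdots\wedge e_{m-1}\wedge e_{-m}.
\]
These vectors have weights $\omega_a=(1^a,0^{m-a})$ and $\omega_{\mb}=(1^{m-1},-1)$. In type D, the module $\bigwedge^mV$ is the sum of two irreducible modules $W_m$ and $W_{\mb}$ with highest weight vectors $v_m$ and $v_{\mb}$. In all other cases put $W_a=\bigwedge^aV$.

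The weight $\omega_a$ has multiplicity one in $\bigwedge^{\|a\|}V$. Every other weight of $W_a$ is obtained from it by subtracting positive roots, and is therefore lexicographically smaller. Let $v_a^*$ be the functional that takes the coefficient of $v_a$. On $W_a$ it is invariant under the transpose $U^t$ of $U$. In the orthogonal case we also fix $G$-isomorphisms $*:\bigwedge^{n-a}V\to\bigwedge^aV$. See \cite[Chapter 5]{GW} for these facts.

\subsection{The Pieri rule and the branching rule}
Let $c(\mu,p,\lambda)$ be the multiplicity of $V_\lambda$ in $V_\mu\otimes V_{(p)}$. We use two known results.

\medskip\noindent{\bf Pieri rule for $\Sp_{2m}$} (\cite[Theorem 4.1]{Su}; see also \cite[Section 3]{Ok}). {\em The number $c(\mu,p,\lambda)$ counts the $\xi\in\Z^m$ such that
$\nu_1\ge\xi_1\ge\cdots\ge\nu_m\ge\xi_m\ge0$ for both $\nu=\mu$ and $\nu=\lambda$, and $\sum_i(\lambda_i+\mu_i-2\xi_i)=p$.}

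\medskip\noindent{\bf Branching rule for $\SO_n$} (\cite[Section 8.1]{GW}). {\em The restriction of $V_\nu$ to $\SO_{n-1}$ is multiplicity free. Its highest weights are the $\xi\in\Z^{m'}$ with}
\begin{align*}
&\nu_1\ge\xi_1\ge\cdots\ge\xi_{m-1}\ge\nu_m\ge|\xi_m|&&\text{\em in type B},\\
&\nu_1\ge\xi_1\ge\cdots\ge\nu_{m-1}\ge\xi_{m-1}\ge|\nu_m|&&\text{\em in type D}.
\end{align*}

The theory of spherical harmonics gives $\C[\SO_n/\SO_{n-1}]\cong\bigoplus_{p\ge0}V_{(p)}$. Hence, by Frobenius reciprocity,
\begin{equation}\label{frob}
\sum_{p\ge0}c(\mu,p,\lambda)=\dim\Hom_{\SO_{n-1}}(V_\lambda,V_\mu)\qquad(G=\SO_n).
\end{equation}

\subsection{Hibi algebras and flat families}
For a finite poset $\Pi$, let $\Omega(\Pi)$ be the semigroup of order preserving maps $\Pi\to\Z_{\ge0}$. As in \cite{Ho2,KL}, a \emph{Hibi algebra} is an algebra isomorphic to some $\C[\Omega(\Pi)]$. A subset of $\Pi$ is \emph{increasing} if it contains everything above each of its elements.

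\medskip
Let $B$ be a smooth connected affine curve with a marked point $b_0$. A \emph{graded flat family} is a graded ring $\cR=\bigoplus_{i\ge0}\cR_i$ that is flat and finitely generated as an algebra over $\cR_0=\C[B]$. Its \emph{special fibre} is the fibre at $b_0$. It has \emph{general fibre} $A$ if the fibres at all other closed points are isomorphic to $A$ as algebras. These isomorphisms need not respect any given grading of $A$.

Some condition like the grading is needed for nonexistence to be meaningful. Without it, deformation to the tangent space at a smooth point would degenerate every affine variety to an affine space.

\section{The construction of the Pieri algebras}

Let $N=\{y\in V:\langle y,y\rangle=0\}$, so that $N=V$ in type C. We let $g\in G$ act on functions on $G\times N^\ell$ by
\[
(g\varphi)(x,y_1,\dots,y_\ell)=\varphi(g^tx,g^ty_1,\dots,g^ty_\ell).
\]
The functions of degree $p$ on $N$ form a copy of $V_{(p)}$. For a dominant weight $D$, the space
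\[
R_D=\{\varphi\in\C[G]:\varphi(xtu)=t^D\varphi(x)\text{ for }t\in T,\ u\in U\}
\]
is a copy of $V_D$. For $0\le k\le m$, let $R^{(k)}$ be the sum of the $R_D$ with $D_i=0$ for all $i>k$. The Pieri algebra is the domain
\[
\A=\bigl(R^{(k)}\otimes\C[N^\ell]\bigr)^U=\bigoplus_{F,D,P}\cE_{F,D,P}.
\]
Here $P=(p_1,\dots,p_\ell)$, and $\cE_{F,D,P}$ is the space of $U$-invariants of weight $F$ in \eqref{tp}. Its dimension is the multiplicity of $V_F$ in that product. We give $\cE_{F,D,P}$ the \emph{total degree} $D_1+p_1+\cdots+p_\ell$.

\medskip
Kim and Lee use $(\C[\mathrm M_{nk}]/I)^{U_k}$ in place of $R^{(k)}$. Here $\mathrm M_{nk}$ is the space of $n\times k$ matrices, $I$ is generated by the scalar products of the columns, and $U_k\subset\GL_k$ is the upper unitriangular group. Suppose that $2k<n$ or that $G$ is symplectic. Evaluation at the first $k$ columns of $x\in G$ maps their algebra equivariantly to $R^{(k)}$. Both algebras are multiplicity free with the same constituents, and no highest weight vector is sent to zero, since these vectors are products of principal minors. So the map is an isomorphism. In the orthogonal case \cite{KL} acts through $g^{-1}$ instead of $g^t$; multiplication by the Gram matrix intertwines the two actions.

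\section{The structure of $\A$}

\subsection{The poset $\Gamma$ and its patterns}
We consider arrays
\[
(\lambda^0,\xi^1,\lambda^1,\dots,\xi^\ell,\lambda^\ell)
\]
in which each row $\lambda^j$ has $m$ entries and each row $\xi^j$ has $m'$ entries. We call $(\lambda^{j-1},\xi^j,\lambda^j)$ the $j$-th \emph{block}, and write it as $(\mu,\xi,\lambda)$ when $j$ is understood. The position of an entry is denoted by square brackets. We order the positions by the relations
\[
[\mu_i]>[\xi_i]>[\mu_{i+1}],\qquad[\lambda_i]>[\xi_i]>[\lambda_{i+1}],
\]
imposed in every block whenever the positions exist. For example, in types B and C with $m=\ell=2$ the poset is
\[
\begin{array}{cccc}
{[\lambda^0_1]}&&{[\lambda^0_2]}&\\
&{[\xi^1_1]}&&{[\xi^1_2]}\\
{[\lambda^1_1]}&&{[\lambda^1_2]}&\\
&{[\xi^2_1]}&&{[\xi^2_2]}\\
{[\lambda^2_1]}&&{[\lambda^2_2]}&
\end{array}
\]
and it decreases from left to right along the diagonals. The \emph{signed} positions are the $[\xi^j_m]$ in type B and the $[\lambda^j_m]$ in type D. There are none in type C.

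\medskip\noindent{\bf Definition.} A \emph{pattern} is an integer array $f$ such that $|f|$ is order preserving, $f\ge0$ at the positions that are not signed, and $\lambda^0_i=0$ for $i>k$.

\medskip
Induction on $j$ shows that every pattern is supported on the increasing subset
\[
\Gamma=\{[\lambda^j_i]:i\le k+j\}\cup\{[\xi^j_i]:i\le k+j-1\}.
\]
The rows $\lambda^j$ of a pattern are dominant weights. The \emph{degree} of a block of a pattern is
\begin{equation}\label{deg}
p=\sum_{i<m}(\lambda_i+\mu_i-2\xi_i)+
\begin{cases}
\max(\lambda_m,\mu_m)-\xi_m&\text{in type B},\\
\lambda_m+\mu_m-2\xi_m&\text{in type C},\\
|\lambda_m-\mu_m|&\text{in type D}.
\end{cases}
\end{equation}
The \emph{weight} of $f$ is $(F,D,P)$, where $F=\lambda^\ell$, $D=\lambda^0$, and $P$ lists the degrees of the blocks.

Let $\cG$ be the set of patterns with entries in $\{0,\pm1\}$. We write $g\le g'$ if $g$ is obtained from $g'$ by changing some entries to $0$. When $\Gamma$ has no signed position, $\cG$ is the distributive lattice of increasing subsets of $\Gamma$.

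\subsection{The lattice cone $\Omega$}\label{cone}
The degree \eqref{deg} is not linear in types B and D, so we change coordinates. For a pattern $f$, let $Lf$ be the array obtained by replacing, in every block, the last entry of $\xi$ by
\[
\zeta=\begin{cases}
\frac12\bigl(\xi_m+\min(\mu_m,\lambda_m)\bigr)&\text{in type B},\\
\xi_m&\text{in type C},\\
\xi_{m-1}-\max(0,\mu_m-\lambda_m)&\text{in type D}.
\end{cases}
\]
Let $\Lambda$ be the lattice of arrays with integer entries, except that in type B the last entry of each $\xi^j$ lies in $\frac12\Z$. (Half-integers occur in the same way in the odd orthogonal patterns of \cite{Pr}.) Define $\Omega\subset\Lambda$ by $\lambda^0_i=0$ for $i>k$ and by the following inequalities in every block, where $\zeta$ denotes the last entry of the middle row:
\begin{gather}
\min(\mu_i,\lambda_i)\ge\xi_i\ge\max(\mu_{i+1},\lambda_{i+1})\qquad(i<m'),\notag\\
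\min(\mu_m,\lambda_m)\ge\zeta\ge0\qquad\text{(types B and C)},\notag\\
\min(\mu_{m-1},\lambda_{m-1})-\max(0,\mu_m-\lambda_m)\ge\zeta\ge\max(\lambda_m,-\mu_m)
\quad\text{(type D)}.\label{coneD}
\end{gather}
Each condition is a finite system of linear inequalities. Thus $\Omega$ is the set of lattice points of a rational convex polyhedral cone, and $\C[\Omega]$ is a normal affine semigroup algebra.

For a pattern $f$ and $r\ge1$, define $f_r\in\cG$ by $f_r(\gamma)=\operatorname{sgn}f(\gamma)$ if $|f(\gamma)|\ge r$, and $f_r(\gamma)=0$ otherwise.

\begin{lemma}\label{comb}
\begin{enumerate}
\item[(i)] $L$ is a bijection from the set of patterns onto $\Omega$.
\item[(ii)] The map $f\mapsto(f_1,f_2,\dots)$ is a bijection from the set of patterns onto the set of weakly decreasing sequences in $\cG$ that are eventually $0$.
\item[(iii)] We have $Lf=\sum_rLf_r$, and the weight of $f$ is the sum of the weights of the $f_r$.
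\end{enumerate}
\end{lemma}

\begin{proof}
(i) In type B the inequality $|\xi_m|\le\min(\mu_m,\lambda_m)$ becomes $0\le\zeta\le\min(\mu_m,\lambda_m)$. In type D use the identity
\[
\max(|\mu_m|,|\lambda_m|)-\max(0,\mu_m-\lambda_m)=\max(\lambda_m,-\mu_m).
\]

(ii) The nonzero entries of the members of a chain at a given position all have the same sign. So summation is the inverse map.

(iii) The entries of $f_r$ are obtained by applying one nondecreasing function to the entries of $f$. Hence, in a given block, the difference $\mu_m-\lambda_m$ for $f_r$ is either zero or of the same sign as for $f$. It follows that $\max(0,\mu_m-\lambda_m)$ is additive for the decomposition $f=\sum f_r$. So is $\min(\mu_m,\lambda_m)=\mu_m-\max(0,\mu_m-\lambda_m)$, and therefore so is $L$. Finally, the weight of $f$ is a linear function of $Lf$: in terms of the entries of $Lf$, formula \eqref{deg} reads
\[
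p=\sum_{i\le m}(\lambda_i-\mu_i)+2\sum_{i\le m'}(\mu_i-\xi_i).\qedhere
\]
\end{proof}

\subsection{The generators of $\A$}
For $y\in V$, let $\ve_y$ be left exterior multiplication by $y$. Let $\iota_y$ be the antiderivation of $\bigwedge V$ with $\iota_yv=\langle y,v\rangle$ for $v\in V$.

A block of an element of $\cG$ has the form $(\omega_a,\xi,\omega_b)$ for two heights $a,b$. We call it a \emph{step} from $a$ to $b$. The following table lists all steps, with trailing zeros of $\xi$ omitted. It assigns to each step an operator $\Theta(y):W_a\to W_b$. In type D, when $b$ is $m$ or $\mb$, the operator shown is to be followed by the projection of $\bigwedge^mV$ onto $W_b$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{step}&\xi&\Theta(y)&p&\text{corner}\\ \hline
\text{all}&a\to a\quad(0\le a\le m')&(1^a)&\mathrm{id}&0&1\\
\text{all}&a-1\to a\quad(1\le a\le m)&(1^{a-1})&\ve_y&1&1\\
\text{all}&a\to a-1\quad(1\le a\le m)&(1^{a-1})&\iota_y&1&s_a-s_{a-1}\\
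\text{all}&a\to a\quad(1\le a<m)&(1^{a-1})&\ve_y\iota_y&2&s_a\\ \hline
\text{C}&m\to m&(1^{m-1})&\ve_y\iota_y&2&s_m\\ \hline
\text{B}&m\to m&(1^{m-1})&*\,\ve_y&1&s_m^{1/2}\\
\text{B}&m\to m&(1^{m-1},-1)&\ve_y\iota_y&2&s_m\\ \hline
\text{D}&m\to m,\quad\mb\to\mb&(1^{m-1})&\mathrm{id}&0&1\\
\text{D}&m-1\to\mb&(1^{m-1})&\ve_y&1&s_{m-1}\\
\text{D}&\mb\to m-1&(1^{m-1})&\iota_y&1&1\\
\text{D}&m\to\mb&(1^{m-1})&\ve_y\iota_y&2&s_{m-1}^2\\
\text{D}&\mb\to m&(1^{m-1})&\ve_y\iota_y&2&1
\end{array}
\]
In each row, $p$ is both the degree \eqref{deg} of the block and the degree of $\Theta$ in $y$. Moreover,
\begin{equation}\label{equiv}
\Theta(xy)=x\,\Theta(y)\,x^{-1}\qquad(x\in G).
\end{equation}

To explain the last column, take variables $s=(s_1,\dots,s_{m'})$. Put $s_0=0$, put $s_m=0$ in type D, and adjoin $s_m^{1/2}$ in type B. Define
\[
y(s)=\sum_{i=1}^m\bigl(e_i+(s_i-s_{i-1})e_{-i}\bigr)+\sqrt{-2}\,s_m^{1/2}e_0,
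\]
where the last term occurs only in type B. Then $y(s)\in N$ and
\begin{equation}\label{pair}
\langle y(s),e_i\rangle=s_i-s_{i-1}\qquad(1\le i\le m).
\end{equation}
The \emph{corner} of a step from $a$ to $b$ is $v_b^*\bigl(\Theta(y(s))v_a\bigr)$.

\begin{lemma}\label{corner}
Up to nonzero constants, the corners are as shown in the table.
\end{lemma}

\begin{proof}
Projection onto $W_b$ does not change the coefficient of $v_b$. The corner of $\ve_y$ is, up to sign, the coordinate of $y$ along the basis vector being added. The corner of $\iota_y$ is, up to sign, the scalar product of $y$ with the basis vector being removed.

The operator $\ve_y\iota_y$ is the derivation extending $v\mapsto\langle y,v\rangle y$. So its corner for $a\to a$ is $\sum_{i\le a}(s_i-s_{i-1})=s_a$. For $m\to\mb$ and $\mb\to m$ only the last factor of the wedge contributes, and the corners are $(-s_{m-1})^2$ and $1$.

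In type B, the vector $e_0\wedge v_m$ spans the $\omega_m$-weight space of $\bigwedge^{m+1}V$. Hence the corner of $*\,\ve_y$ is a nonzero multiple of the $e_0$-coordinate of $y$.
\end{proof}

\noindent{\bf Definition.} Let $g\in\cG$ have rows $\lambda^j=\omega_{a_j}$, and let $\Theta_1,\dots,\Theta_\ell$ be the operators of its steps. Put
\begin{equation}\label{eta}
\eta_g(x,y_1,\dots,y_\ell)=\kappa_g\,v_{a_\ell}^*\bigl(\Theta_\ell(y_\ell)\cdots\Theta_1(y_1)\,xv_{a_0}\bigr).
\end{equation}
The constant $\kappa_g\ne0$ will be fixed after Proposition \ref{lead}. For an arbitrary pattern $f$, the \emph{standard monomial} of $f$ is $\eta_f=\prod_{r\ge1}\eta_{f_r}$, where $\eta_0=1$.

\medskip
As a function of $x$, \eqref{eta} lies in $R_{\omega_{a_0}}$. By \eqref{equiv} and the $U^t$-invariance of $v_{a_\ell}^*$, it is $U$-invariant of weight $\omega_{a_\ell}$. Together with Lemma \ref{comb}(iii), this gives
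\begin{equation}\label{wt}
\eta_f\in\cE_{F,D,P}\quad\text{for every pattern $f$ of weight }(F,D,P).
\end{equation}

\subsection{Standard monomial basis for $\A$}
Take variables $t_0,\dots,t_\ell\in T$ and $\ell$ copies $s^1,\dots,s^\ell$ of $s$. For $\alpha=(\lambda^0,\xi^1,\dots,\lambda^\ell)\in\Lambda$, put
\[
X^\alpha=\prod_{j=0}^\ell t_j^{\lambda^j}\ \prod_{j=1}^\ell\prod_{i=1}^{m'}(s^j_i)^{\lambda^{j-1}_i-\xi^j_i}.
\]
This identifies $\C[\Lambda]$ with the ring of Laurent polynomials in these variables, with the $(s^j_m)^{1/2}$ adjoined in type B. We order $\Lambda$ lexicographically, reading the rows from left to right in the order
\[
\lambda^0,\lambda^1,\dots,\lambda^\ell,\ \xi^1,\dots,\xi^\ell.
\]
This order is compatible with addition, and it gives $s^j_i>s^j_{i-1}$ for $2\le i\le m'$. Define an algebra homomorphism $\Phi:\A\to\C[\Lambda]$ by the substitution
\[
x=t_\ell\cdots t_1t_0,\qquad y_j=t_\ell\cdots t_j\,y(s^j).
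\]

\begin{prop}\label{lead}
For every pattern $f$, the Laurent polynomial $\Phi(\eta_f)$ is nonzero and its leading monomial is $X^{Lf}$.
\end{prop}

\begin{proof}
By Lemma \ref{comb}(iii) we may assume that $f=g\in\cG$. Write $\Theta_j$ for $\Theta_j(y(s^j))$. By \eqref{equiv},
\[
\Phi(\eta_g)=\kappa_g\,v_{a_\ell}^*(t_\ell\Theta_\ell t_{\ell-1}\cdots t_1\Theta_1t_0v_{a_0}).
\]
Let $\pi_\nu$ denote projection onto the weight space of weight $\nu$. Then
\begin{equation}\label{expand}
\Phi(\eta_g)=\kappa_g\sum t_0^{\nu^0}\cdots t_\ell^{\nu^\ell}\;
v_{a_\ell}^*(\pi_{\nu^\ell}\Theta_\ell\pi_{\nu^{\ell-1}}\cdots\pi_{\nu^1}\Theta_1\pi_{\nu^0}v_{a_0}),
\end{equation}
where $\nu^j$ runs over the weights of $W_{a_j}$. The lexicographically largest choice is $\nu^j=\omega_{a_j}$ for all $j$. These weight spaces are lines, so the coefficient of this term is the product of the corners, which is nonzero.

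It remains to see that the leading monomial of the corner of a step is $\prod_is_i^{\mu_i-\xi_i}$, where $\xi$ is now the middle row of the block of $Lg$. This is read from the table. In particular, the three steps $m\to m$ of type B have $\zeta=1,\frac12,0$ and corners $1,s_m^{1/2},s_m$. For a step of type D that involves $m$ or $\mb$, the corner is a multiple of $s_{m-1}^{\max(0,\mu_m-\lambda_m)}$, and this exponent is $\mu_{m-1}-\zeta$.
\end{proof}

We choose $\kappa_g$ so that $\Phi(\eta_g)$ has leading coefficient $1$. By Lemma \ref{comb}(ii), the next theorem proves part (a) of the Main Theorem.

\begin{thm}\label{basis}
The $\eta_f$, where $f$ runs over the patterns of weight $(F,D,P)$, form a basis of $\cE_{F,D,P}$.
\end{thm}

\begin{proof}
They lie in this space by \eqref{wt}. They are linearly independent by Proposition \ref{lead}, because $L$ is injective. It remains to count them.

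For dominant weights $\mu$ and $\lambda$, let $b(\mu,p,\lambda)$ be the number of patterns of weight $(\lambda,\mu,p)$ for $(k,\ell)=(m,1)$. Linear independence in that case gives
\[
b(\mu,p,\lambda)\le c(\mu,p,\lambda).
\]
In type C, equality is the Pieri rule. In types B and D, the branching rule shows that $\sum_pb(\mu,p,\lambda)$ is the number of common $\SO_{n-1}$-constituents of $V_\mu$ and $V_\lambda$. By \eqref{frob}, this finite number equals $\sum_pc(\mu,p,\lambda)$. So $b=c$ in all types.

Decomposing \eqref{tp} one factor at a time, we obtain
\[
\dim\cE_{F,D,P}=\sum_{\lambda^1,\dots,\lambda^{\ell-1}}\ \prod_{j=1}^\ell b(\lambda^{j-1},p_j,\lambda^j)
\qquad(\lambda^0=D,\ \lambda^\ell=F).
\]
This is the number of patterns of weight $(F,D,P)$.
\end{proof}

\subsection{Straightening relations}
Call a linear functional $w$ on $\Lambda$ \emph{admissible} if $w(\alpha)\le w(Lg)$ whenever $g\in\cG$ and $X^\alpha$ occurs in $\Phi(\eta_g)$. For such a $w$, Proposition \ref{lead} remains true if monomials are compared first by $w$ and then lexicographically. In a linear combination of standard monomials, the largest of the leading monomials cannot cancel. Consequently,
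\begin{equation}\label{ineq}
w(Lf)\le w(Lg)+w(Lg')\quad\text{if $\eta_f$ occurs in the expansion of }\eta_g\eta_{g'}.
\end{equation}

Call $[\xi^j_i]$ \emph{ordinary} if we are in type C or if $i<m'$. The map $L$ does not change the entries at ordinary positions.

\begin{lemma}\label{adm}
The following functionals are admissible:
\begin{enumerate}
\item[(i)] $\lambda^j_1+\cdots+\lambda^j_i$ and, in type D, also $\lambda^j_1+\cdots+\lambda^j_{m-1}-\lambda^j_m$;
\item[(ii)] $\xi^j_1+\cdots+\xi^j_i$, when $[\xi^j_i]$ is ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
The functionals in (i) are nonnegative on positive roots, so the claim follows from \eqref{expand}.

Let $w$ be as in (ii). Consider a monomial $X^\alpha$ in a term of \eqref{expand}, and put $a=a_{j-1}$ and $\nu=\nu^{j-1}$. Then
\[
w(\alpha)=\nu_1+\cdots+\nu_i-q,
\]
where $q\ge0$ is the degree of the monomial in $s^j_1,\dots,s^j_i$. Thus $w(\alpha)\le\min(i,\|a\|)$.

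By the table, $w(Lg)=\min(i,\|a\|)$ unless $\|a\|\le i$ and $\Theta_j$ is $\iota_y$ or $\ve_y\iota_y$. In that case $W_a=\bigwedge^aV$ and $w(Lg)=a-1$, so we need only consider $\nu_1+\cdots+\nu_i=a$. The $\nu$-weight space is then spanned by a wedge of vectors among $e_1,\dots,e_i$. By \eqref{pair}, applying $\iota_y$ to it gives coefficients that are linear forms in $s^j_1,\dots,s^j_i$. Hence $q\ge1$, as required.
\end{proof}

\begin{thm}\label{straight}
Part {\rm(b)} of the Main Theorem holds.
\end{thm}

\begin{proof}
Let $\eta_f$ occur in $\eta_g\eta_{g'}$. Every position lies weakly below some $[\lambda^j_1]$, so \eqref{ineq} for $w=\lambda^j_1$ gives $|f|\le2$. Thus $\eta_f=\eta_h\eta_{h'}$ with $h=f_2\le h'=f_1$. We claim that
\begin{equation}\label{claim}
|f(\gamma)|=2\quad\Longrightarrow\quad g(\gamma)=g'(\gamma)=f(\gamma)/2.
\end{equation}
This says that $h\le g$ and $h\le g'$. Both inequalities are strict when $g$ and $g'$ are incomparable.

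\smallskip
\emph{Case 1: $\gamma$ is $[\lambda^j_i]$ or an ordinary $[\xi^j_i]$.} The first $i-1$ entries of that row of $f$ equal $2$. Let $w$ be the sum of the first $i-1$ entries of the row plus $\operatorname{sgn}f(\gamma)$ times the $i$-th entry. It is admissible by Lemma \ref{adm}, and $w(Lf)=2i$. Since $w(Lg)$ and $w(Lg')$ are at most $i$, \eqref{ineq} forces both to equal $i$. This gives \eqref{claim}.

\smallskip
\emph{Case 2: type B and $\gamma=[\xi^j_m]$.} All other entries of the $j$-th block of $f$ equal $2$. By Case 1, the corresponding entries of $g$ and $g'$ equal $1$. By \eqref{deg}, the three blocks have degrees $2-f(\gamma)$, $1-g(\gamma)$ and $1-g'(\gamma)$. Homogeneity in $y_j$ gives $f(\gamma)=g(\gamma)+g'(\gamma)$, and \eqref{claim} follows.

\smallskip
\emph{Case 3: type D and $\gamma=[\xi^j_{m-1}]$.} The entries of the $j$-th block of $f$ other than $\mu_m$ and $\lambda_m$ equal $2$. By Case 1, the corresponding entries of $g$ and $g'$ equal $1$, except possibly at $\gamma$. Apply \eqref{ineq} to both functionals $\mu_1+\cdots+\mu_{m-1}\pm\mu_m$. This gives $\mu_m(f)=\mu_m(g)+\mu_m(g')$, and the same holds for $\lambda_m$. Let $\delta$ and $\delta'$ be the values of $\lambda_m-\mu_m$ on $g$ and $g'$. Homogeneity in $y_j$ now reads
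\[
|\delta+\delta'|=2(1-g(\gamma))+|\delta|+2(1-g'(\gamma))+|\delta'|.
\]
Hence $g(\gamma)=g'(\gamma)=1$, and \eqref{claim} is proved.

\smallskip
To see that these are defining relations, regard them as homogeneous quadrics in variables $Z_g$, $g\in\cG$, including $Z_0$. Let $\rho(g)$ be the number of nonzero entries of $g$, and assign to $Z_{g_1}\cdots Z_{g_r}$ the number $\sum_i3^{-\rho(g_i)}$. Replacing an incomparable pair $g,g'$ by a pair $h,h'$ as above increases this number, because $\rho(h)<\min(\rho(g),\rho(g'))$. There are finitely many monomials of degree $r$, so repeated replacement ends with monomials supported on chains. After setting $Z_0=1$, the quotient by the relations is therefore spanned by standard monomials. By Theorem \ref{basis}, it maps isomorphically onto $\A$.
\end{proof}

In the language of \cite{DEP}, the subalgebra of $\A[z]$ generated by the $z\eta_g$, $g\in\cG$, is an algebra with straightening law on $\cG$.

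\subsection{Toric degeneration of $\A$}
The following is the usual degeneration to an initial algebra \cite{CHV}. We include the argument because our monomials are Laurent monomials.

\begin{thm}\label{toric}
There is a graded flat family over the affine line with general fibre $\A$ and special fibre $\C[\Omega]$. It respects the grading by $(F,D,P)$.
\end{thm}

\begin{proof}
Choose a linear map $w:\Lambda\to\Z$ such that $w(\alpha)<w(Lg)$ for every $g\in\cG$ and every non-leading monomial $X^\alpha$ of $\Phi(\eta_g)$. This is possible because only finitely many lexicographic inequalities are involved. For every pattern $f$, the part of $\Phi(\eta_f)$ of highest $w$-degree is then $X^{Lf}$. Given patterns $f$ and $f'$, let $f''$ be the pattern with $Lf''=Lf+Lf'$. Comparing the parts of highest $w$-degree, we find
\[
\eta_f\eta_{f'}=\eta_{f''}+\sum_{w(Lh)<w(Lf'')}c_h\eta_h,
\]
where $h$ runs over patterns. Therefore
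\[
\cR=\bigoplus_f\C[\tau]\,\tau^{w(Lf)}\eta_f
\]
is a subalgebra of $\A[\tau^{\pm1}]$. It is free over $\C[\tau]$, and is generated by the $\tau^{w(Lg)}\eta_g$ with $g\in\cG$. Its fibre at $0$ is $\C[\Omega]$, and its other fibres are isomorphic to $\A$. It inherits the grading by $(F,D,P)$, and hence by total degree, with $\cR_0=\C[\tau]$.
\end{proof}

\section{Degenerations to Hibi algebras}

\subsection{The cases in which $\C[\Omega]$ is a Hibi algebra}
The next proposition completes part (c) of the Main Theorem.

\begin{prop}
If $G=\Sp_n$ or $2(k+\ell)<n$, then $\Omega=\Omega(\Gamma)$. If $G=\SO_n$ and $2(k+\ell)=n$, then $\Omega\cong\Omega(\Gamma')$, where $\Gamma'$ is obtained from $\Gamma$ by deleting $[\lambda^\ell_m]$ and replacing $[\xi^\ell_{m-1}]$ by two incomparable copies of it.
\end{prop}

\begin{proof}
In the first case $\Gamma$ has no signed position and $Lf=f$ for every pattern. In the second case $k+\ell=m$, and $[\lambda^\ell_m]$ is the only signed position of $\Gamma$. Put $M=\min(\mu_{m-1},\lambda_{m-1})$ in each block. In all blocks but the last, \eqref{coneD} reads $0\le\zeta\le M$. In the last block $\mu_m=0$, and \eqref{coneD} is equivalent to
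\[
0\le\zeta\le M,\qquad0\le\zeta-\lambda_m\le M.
\]
Take $\zeta$ and $\zeta-\lambda_m$ as the values at the two copies.
\end{proof}

\subsection{Tangent spaces of Hibi varieties}
For a $d$-dimensional scheme $Y$ of finite type over $\C$, let $Y_e$ be the closed set whose closed points are the $z$ with $\dim T_zY\ge d+e$. The product decomposition in the next proof, and the first assertion, go back to Wagner \cite{Wa}.

\begin{lemma}\label{hibi}
If $Y$ is the spectrum of a Hibi algebra, then $Y_1$ has codimension at least $3$, and $Y_5$ has codimension at least $5$.
\end{lemma}

\begin{proof}
For a connected finite poset $Q$, let $\overline\Omega(Q)$ be the semigroup of order preserving maps $Q\to\Z$ modulo constants. It has rank $|Q|-1$ and no nontrivial units, and it is generated by the characteristic functions $\chi_A$ of increasing subsets. Let $\beta(Q)$ be the number of its indecomposable elements. We first show that
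\begin{equation}\label{beta}
\beta(Q)=|Q|-1\ \text{ if }|Q|\le3,\qquad\beta(Q)\le2(|Q|-1)\ \text{ if }|Q|\le5.
\end{equation}

If the Hasse diagram has a leaf $q$, then $\overline\Omega(Q)\cong\overline\Omega(Q\setminus\{q\})\times\Z_{\ge0}$. A connected Hasse diagram with at most three vertices is a tree, so the first statement follows. For the second, we may assume by induction that $|Q|\in\{4,5\}$ and that there is no leaf.

If $\chi_A$ is indecomposable, then $A$ and $Q\setminus A$ are nonempty and connected; for the complement, use $\chi_A\equiv-\chi_{Q\setminus A}$. One of the two sets has at most two elements. If it has one element, that element is \emph{extremal} in $Q$, meaning maximal or minimal. If $A=\{q>q'\}$, then $A$ is the set of elements $\ge q'$, so it is determined by $q'$. Moreover $q'$ is not extremal, since it is not a leaf. The dual statement holds if $Q\setminus A$ has two elements. So if $Q$ has $e\ge2$ extremal elements, then
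\[
\beta(Q)\le e+2(|Q|-e)\le2(|Q|-1).
\]
This proves \eqref{beta}.

Now let $Y=\Spec\C[\Omega(\Pi)]$. Adjoin to $\Pi$ a least element $\hat0$, at which all functions are to vanish. The variety $Y$ is a finite union of torus orbits, one for each face of the cone. Fix an orbit, and take $f\in\Omega(\Pi)$ in the relative interior of its face. The orbit is the closed orbit of the open subset $\Spec\C[\Omega(\Pi)+\Z f]$.

An integer function belongs to $\Omega(\Pi)+\Z f$ exactly when it is order preserving on each level set of $f$ in $\Pi\cup\{\hat0\}$. If $Q_1,\dots,Q_r$ are the connected components of these level sets, then
\[
\Omega(\Pi)+\Z f\cong\Z^{r-1}\times\overline\Omega(Q_1)\times\cdots\times\overline\Omega(Q_r).
\]
Thus the orbit has codimension $c=\sum_i(|Q_i|-1)$, and at its points
\[
\dim T_zY\le\dim Y-c+\sum_i\beta(Q_i).
\]
By \eqref{beta}, the right side is $\dim Y$ if $c\le2$, and is at most $\dim Y+4$ if $c\le4$.
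\end{proof}

\subsection{Tangent spaces of the orthogonal Pieri varieties}

\begin{prop}\label{sing}
Let $G=\SO_n$, $2(k+\ell)>n$ and $Y=\Spec\A$. In type B, $Y_1$ has codimension at most $2$. In type D, $Y_6$ has codimension at most $4$.
\end{prop}

\begin{proof}
The hypothesis means that $k+\ell-1\ge m$. Grade $\A=\bigoplus_{i\ge0}\A_i$ by the coordinate $F_{m'}$ of the highest weight. We examine $Y$ along the subvariety $\Spec\A_0$ defined by the ideal $\A_{>0}$.

Let $\Delta$ be the set of positions weakly below $[\lambda^\ell_{m'}]$. Explicitly,
\[
\Delta=\begin{cases}
\{[\lambda^\ell_m],[\xi^\ell_m]\}&\text{in type B},\\
\{[\lambda^\ell_{m-1}],[\xi^\ell_{m-1}],[\lambda^\ell_m],[\lambda^{\ell-1}_m]\}&\text{in type D}.
\end{cases}
\]
By hypothesis $\Delta\subset\Gamma$. A basis of $\A_0$ is given by the $\eta_f$ with $f|_\Delta=0$, and for these $f$ we also have $Lf|_\Delta=0$.

Each nonzero $g\in\cG$ gives a generator of total degree between $1$ and $2\ell+1$. So the total degree of $\eta_f$ lies between $\max|f|$ and $(2\ell+1)\max|f|$. For an increasing subset of $\Gamma$ with $q$ elements, the number of patterns supported on it with $\max|f|\le r$ lies between $\binom{r+q}{q}$ and $(2r+1)^q$. The growth of the Hilbert functions therefore gives
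\begin{equation}\label{dims}
\dim\A=|\Gamma|,\qquad\dim\A_0=|\Gamma|-|\Delta|.
\end{equation}

Next we bound from below the rank of the finitely generated $\A_0$-module $\A_1$. In type B, consider the three steps $m\to m$. In type D, consider the ten steps with both ends in $\{m-1,m,\mb\}$: there are two steps $m-1\to m-1$, and one for each of the other eight ordered pairs.

Each of these steps, say from $a$ to $b$, is the last step of some $g\in\cG$. Indeed, take $a_j=\min(k+j,\|a\|)$ for $j<\ell$, reading $\mb$ for $m$ if $a=\mb$, and join these heights by steps with operator $\ve_y$ or $\mathrm{id}$. We have $a_{\ell-1}=a$ because $k+\ell-1\ge m$.

We obtain three, respectively ten, elements $\eta_g\in\A_1$ whose arrays $Lg$ have distinct restrictions to $\Delta$. Multiplication by a nonzero element of $\A_0$ does not change the restriction to $\Delta$ of the leading exponent under $\Phi$. So these $\eta_g$ are linearly independent over $\A_0$.

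Let $\mathfrak m_0$ be a maximal ideal of $\A_0$, and put $\mathfrak m=\mathfrak m_0\oplus\A_{>0}$. The parts of $\mathfrak m/\mathfrak m^2$ of degrees $0$ and $1$ are $\mathfrak m_0/\mathfrak m_0^2$ and $\A_1/\mathfrak m_0\A_1$. Hence
\[
\dim\mathfrak m/\mathfrak m^2\ge\dim\A_0+\operatorname{rank}_{\A_0}\A_1\ge
\begin{cases}
\dim Y-2+3&\text{in type B},\\
\dim Y-4+10&\text{in type D}.
\end{cases}
\]
Together with \eqref{dims}, this proves the proposition.
\end{proof}

\begin{thm}
Part {\rm(d)} of the Main Theorem holds.
\end{thm}

\begin{proof}
Let $\cR$ be a graded flat family over $(B,b_0)$ with general fibre $\A$. By flatness all fibres have the same Hilbert function, and so the same dimension $d$. Put $(e,c)=(1,2)$ in type B and $(e,c)=(6,4)$ in type D.

Let $Z\subset\Spec\cR$ be the closed set where the module of relative differentials over $B$ has fibre dimension at least $d+e$. If $Y$ is the fibre of $\Spec\cR$ at $b$, then the fibre $Z_b$ is $Y_e$. It is stable under the action of $\C^\times$ given by the grading, so each of its irreducible components contains the vertex $o_b$ of $Y$.

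By Proposition \ref{sing}, the local dimension of $Z_b$ at $o_b$ is at least $d-c$ for all $b\ne b_0$. The vertices form a section of the family. By Chevalley's theorem on the upper semicontinuity of local fibre dimension, the same bound holds at $o_{b_0}$. Lemma \ref{hibi} now shows that the special fibre is not a Hibi algebra.
\end{proof}

\section{Pieri algebras for $\Or_n$ when $2k\ge n$}

Let $n\ge3$, and let $k$ be any integer with $2k\ge n$. The construction of \cite{KL} gives the algebra
\[
\A'=\bigl(R'\otimes\C[N^\ell]\bigr)^U,\qquad R'=(\C[\mathrm M_{nk}]/I)^{U_k}.
\]
By \cite{KV} and \cite[Section 3.6]{Ho1}, the weight spaces of the diagonal torus of $\GL_k$ in $R'$ are the irreducible $\Or_n$-modules $\sigma^E$. Here $E$ runs over the Young diagrams with $r(E)\le k$ rows and at most $n$ boxes in the first two columns. On restriction to $\SO_n$:
\begin{itemize}
\item if $r(E)<n/2$, then $\sigma^E\cong V_E$;
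\item if $r(E)=n/2$, then $\sigma^E\cong V_E\oplus V_{\bar E}$, where $\bar E=(E_1,\dots,E_{m-1},-E_m)$;
\item if $r(E)>n/2$, then $\sigma^E\cong V_D$, where $D$ is obtained by shortening the first column of $E$ to length $n-r(E)$. In this case we write $E=D^\sharp$.
\end{itemize}
Each $\sigma^E$ is spanned by products of minors on initial columns whose sizes are the column lengths of $E$. Indeed, such products span the corresponding weight space of $\C[\mathrm M_{nk}]^{U_k}$, which maps onto $\sigma^E$ by complete reducibility.

\medskip
We use the patterns for $\A(\SO_n,m,\ell)$. Let $X_1,\dots,X_k$ be the columns of a matrix in $\mathrm M_{nk}$. For $g\in\cG$, define $\theta_g\in\A'$ by formula \eqref{eta}, with $xv_{a_0}$ replaced by the projection of $X_1\wedge\cdots\wedge X_{\|a_0\|}$ onto $W_{a_0}$. If $n-k\le\|a_0\|<n/2$, define $\theta_g^\sharp$ in the same way using $*(X_1\wedge\cdots\wedge X_{n-a_0})$. For a pattern $f$, put
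\[
\theta_f=\theta_{f_1}\theta_{f_2}\theta_{f_3}\cdots,\qquad
\theta_f^\sharp=\theta_{f_1}^\sharp\theta_{f_2}\theta_{f_3}\cdots.
\]
The second product is defined when the number $a$ of nonzero entries of $\lambda^0$ satisfies $n-k\le a<n/2$.

\begin{thm}\label{long}
The elements $\theta_f$ and $\theta_f^\sharp$ form a basis of $\A'$. No graded flat family with general fibre $\A'$ has a domain, and in particular a Hibi algebra, as its special fibre.
\end{thm}

\begin{proof}
Fix a dominant weight $D$, and consider the patterns with $\lambda^0=D$. The initial heights $b_1,b_2,\dots$ of $f_1,f_2,\dots$ depend only on $D$, and almost all of them are $0$. Let $M$ be the space of multilinear functions on $W_{b_1}\times W_{b_2}\times\cdots$, with $G$ acting through the transpose. Its highest weight is $D$, and it contains $V_D$ exactly once.

Let $E$ be the diagram with rows $|D_i|$. The substitutions that define $\eta_f$, $\theta_f$ and, when it exists, $\theta_f^\sharp$ give equivariant maps
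\[
M\to R_D,\qquad M\to\sigma^E,\qquad M\to\sigma^{D^\sharp}.
\]
The first and third are onto. The second is nonzero, because evaluation at the matrix with columns $xe_1,\dots,xe_{m-1},xe_{\pm m},0,\dots,0$ recovers the first; here the minus sign is taken when $D_m<0$. If $\sigma^E$ has two $\SO_n$-constituents, then the highest weight of the one other than $V_D$ is not a weight of $M$.

So each image is a copy of $V_D$, and the three maps have the same kernel. They induce isomorphisms of $R_D$ with submodules of $R'$. By the restriction rules, $R'$ is the direct sum of these submodules as $D$ varies. After tensoring with $\C[N^\ell]$, the isomorphisms carry $\eta_f$ to $\theta_f$ and to $\theta_f^\sharp$. The first assertion now follows from Theorem \ref{basis}.

For the second, let $g_a\in\cG$ consist of identity steps at height $a$. If $n$ is odd, then $\theta^\sharp_{g_m}$ has square zero, because the diagram $(2^{m+1})$ does not occur in $R'$. If $n$ is even, then $\theta_{g_m}\theta_{g_{\mb}}$ is a $U$-invariant of weight $(2^{m-1},0)$ in $\sigma^{(2^m)}$, so it is zero. In both cases $\A'$ is not a domain.

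Given a graded flat family with general fibre $\A'$, let $B_{ij}\subset B$ be the set of points whose fibre contains nonzero elements of degrees $i$ and $j$ with product zero. This set is closed, being the image of a closed subset of a product of projective bundles. A graded ring that is not a domain has homogeneous zero divisors, so the countably many $B_{ij}$ cover $B\setminus\{b_0\}$. One of them is therefore infinite, hence equal to $B$, and so contains $b_0$.
\end{proof}

\section{Appendix}

We illustrate the results for $G=\SO_3$ and $k=\ell=1$. A pattern is a triple $(\mu,\xi,\lambda)$ of integers with $|\xi|\le\min(\mu,\lambda)$. The nonzero elements of $\cG$ lie on three levels:
\[
(1,0,0),\ (0,0,1)\quad<\quad(1,0,1)\quad<\quad(1,1,1),\ (1,-1,1).
\]
Let $u$ be the first column of $x\in G$, and let the subscript $1$ denote the $e_1$-coordinate. Up to constants, the corresponding generators are
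\[
\langle y,u\rangle,\ \ y_1;\qquad z=\bigl(*(y\wedge u)\bigr)_1;\qquad u_1,\ \ \langle y,u\rangle y_1.
\]
There are two incomparable pairs. The relation for the lower pair expresses the last generator as the product of the first two. The relation for the upper pair is, after scaling,
\[
z^2=\langle y,u\rangle\,y_1u_1.
\]
So $\Spec\A$ is a three-dimensional hypersurface that is singular along three lines. It is a toric variety, but it has singularities in codimension two, and these prevent a graded degeneration to a Hibi variety.

\begin{thebibliography}{HKL}

\bibitem[CHV]{CHV} A. Conca, J. Herzog and G. Valla, \textit{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem[DEP]{DEP} C. De Concini, D. Eisenbud and C. Procesi, \textit{Hodge algebras}, Ast\'erisque 91 (1982).

\bibitem[GL]{GL} N. Gonciulea and V. Lakshmibai, \textit{Degenerations of flag and Schubert varieties to toric varieties}, Transform. Groups 1 (1996), 215--248.

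\bibitem[GW]{GW} R. Goodman and N. Wallach, \textit{Symmetry, Representations, and Invariants}, Graduate Texts in Math. 255, Springer, 2009.

\bibitem[Hi]{Hi} T. Hibi, \textit{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987), 93--109.

\bibitem[Ho1]{Ho1} R. Howe, \textit{Perspectives on invariant theory}, The Schur Lectures, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[Ho2]{Ho2} R. Howe, \textit{Weyl chambers and standard monomial theory for poset lattice cones}, Q. J. Pure Appl. Math. 1 (2005), 227--239.

\bibitem[HKL]{HKL} R. Howe, S. Kim and S. T. Lee, \textit{Double Pieri algebras and iterated Pieri algebras for the classical groups}, Amer. J. Math. 139 (2017), 347--401.

\bibitem[KV]{KV} M. Kashiwara and M. Vergne, \textit{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978), 1--47.

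\bibitem[KL]{KL} S. Kim and S. T. Lee, \textit{Pieri algebras for the orthogonal and symplectic groups}, arXiv:0907.1336.

\bibitem[KP]{KP} S. Kim and V. Protsak, \textit{Hibi algebras and representation theory}, arXiv:1806.04264.

\bibitem[Ma1]{Ma1} C. Manon, \textit{Toric degenerations and tropical geometry of branching algebras}, arXiv:1103.2484.

\bibitem[Ma2]{Ma2} C. Manon, \textit{Cox rings of moduli of quasi parabolic principal bundles and the K-Pieri rule}, arXiv:1309.5666.

\bibitem[Ok]{Ok} S. Okada, \textit{Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux}, Electron. J. Combin. 23(4) (2016), P4.43.

\bibitem[Pr]{Pr} R. Proctor, \textit{Young tableaux, Gelfand patterns, and branching rules for classical groups}, J. Algebra 164 (1994), 299--360.

\bibitem[Su]{Su} S. Sundaram, \textit{The Cauchy identity for $Sp(2n)$}, J. Combin. Theory Ser. A 53 (1990), 209--238.

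\bibitem[Wa]{Wa} D. G. Wagner, \textit{Singularities of toric varieties associated with finite distributive lattices}, J. Algebraic Combin. 5 (1996), 149--165.

\end{thebibliography}
\end{document}
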